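\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\supp{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{question}{Question}[section]

\begin{document}

\title{Weak mixing and property $\mathrm{(T)}$ for non-Archimedean Polish groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} A theorem of Bekka and Valette asserts that a second countable locally compact group without property $\mathrm{(T)}$ has a weakly mixing unitary representation with almost invariant vectors. Ibarluc\'ia raised the problem of extending this theorem to non-Archimedean Polish groups. We show that the extension is false. We construct a closed transitive permutation group $G$ which does not have property $\mathrm{(T)}$, although a single finite subset of $G$ has a uniform spectral gap in all weakly mixing representations. The group $G$ admits a complete left-invariant metric. In contrast, we show that the theorem holds for every non-Archimedean Polish group with a two-sided invariant metric. We also consider the space of measure-preserving actions of $G$, and show that the weakly mixing actions form a closed set while the ergodic actions do not. This cannot happen for a countable discrete group. \end{abstract}

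\section{Introduction.}

By a representation of a topological group $G$ we mean a strongly continuous unitary representation $\pi$ on a complex Hilbert space. If $Q \subseteq G$ and $\epsilon > 0$, a unit vector $\xi$ is called $(Q,\epsilon)$-invariant when $\sup_{g \in Q} \| \pi(g) \xi - \xi \| < \epsilon$. We say $\pi$ has almost invariant vectors if it has a $(Q,\epsilon)$-invariant unit vector for every compact $Q$ and every $\epsilon > 0$. A Polish group is non-Archimedean if its open subgroups form a neighborhood basis at the identity. Up to isomorphism these are the closed subgroups of the symmetric group of a countable set, or equivalently the automorphism groups of countable structures.

\begin{definition} \cite{BHV} A pair $(Q,\epsilon)$ is a \textbf{Kazhdan pair} for $G$ if every representation with a $(Q,\epsilon)$-invariant unit vector has a nonzero invariant vector. The group $G$ has \textbf{property} $\mathbf{(T)}$ if it has a Kazhdan pair with $Q$ compact. \end{definition}

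\begin{definition} A representation is \textbf{weakly mixing} if it has no nonzero finite-dimensional subrepresentation. \end{definition}

Bekka and Valette \cite{BV} proved that a second countable locally compact group without property $\mathrm{(T)}$ has a weakly mixing representation with almost invariant vectors. This fact connects property $\mathrm{(T)}$ with ergodic theory, since weak mixing is the condition under which the Gaussian action of a representation is ergodic. For countable groups it is closely related to the theorem of Connes and Weiss \cite{CW} on asymptotically invariant sets, to the theorem of Glasner and Weiss \cite{GW} that the simplex of invariant measures of the full shift is either Bauer or Poulsen, and to the theorem of Kerr and Pichot \cite{KP} that weakly mixing actions are generic when property $\mathrm{(T)}$ fails.\\
\\
Property $\mathrm{(T)}$ has also been studied for groups which are not locally compact. It holds for oligomorphic permutation groups by work of Tsankov \cite{Ts} and Evans and Tsankov \cite{ET}, and for all Roelcke precompact Polish groups by a theorem of Ibarluc\'ia \cite{Ib21}. Pestov \cite{Pe} examined which parts of the classical theory survive for general topological groups. In the course of extending the Glasner--Weiss theorem to permutation groups, Ibarluc\'ia \cite[Section 1]{Ib26} raised the following problem.

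\begin{question} \label{q1} Does every non-Archimedean Polish group without property $\mathrm{(T)}$ have a weakly mixing representation with almost invariant vectors? \end{question}

As explained in \cite{Ib26}, the classical proof is not available here. It obtains the representation from an unbounded cocycle, which is supplied by a theorem of Guichardet that uses $\sigma$-compactness. This leaves open the possibility of finding the representation in some other way. Our main result shows that it need not exist.

\begin{theorem} \label{thm1} There exist a closed transitive group $G$ of permutations of a countable set, a finite set $F \subseteq G$ and $\kappa > 0$ with the following properties.
\begin{description}
\item{(1)} $G$ has a compatible complete left-invariant metric.
\item{(2)} $G$ does not have property $\mathrm{(T)}$.
\item{(3)} Every representation of $G$ with an $(F,\kappa)$-invariant unit vector has a nonzero vector with a finite orbit.
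\end{description}
In particular, no weakly mixing representation of $G$ has almost invariant vectors, and the answer to Question \ref{q1} is negative. \end{theorem}

In Section 2 we construct $G$ inside a product of finite symmetric groups $\Sym(X_n)$. Each $X_n$ has a distinguished half $C_n$. The elements of a small open subgroup of $G$ nearly preserve $C_n$ for all $n$, and in Section 3 we deduce from this that $G$ does not have property $\mathrm{(T)}$.\\
\\
In Section 4 we analyze an arbitrary representation of $G$. The point is that an open subgroup preserves $C_n$ only approximately when $n$ is large. In fact, the parts of $\Sym(X_n)$ lying in two suitable conjugates of the open subgroup generate all of $\Sym(X_n)$, in a number of steps independent of $n$. Each factor which acts nontrivially therefore contributes a definite angle between the spaces of vectors fixed by the two conjugates, and infinitely many such factors make these spaces orthogonal. This leads to (3).\\
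\\
In Section 5 we show that the left-invariant metric in Theorem \ref{thm1} cannot be improved to a two-sided invariant one.

\begin{theorem} \label{thm2} Let $L$ be a non-Archimedean Polish group with a compatible two-sided invariant metric. If $L$ does not have property $\mathrm{(T)}$, then it has a weakly mixing representation with almost invariant vectors. \end{theorem}

In Section 6 we turn to the space $\mathrm{A}(G,X,\mu)$ of measure-preserving actions of $G$ on a nonatomic standard probability space. For a countably infinite discrete group, property $\mathrm{(T)}$ implies that both the ergodic and the weakly mixing actions form closed sets, while in its absence both sets are dense \cite{GW, KP}. Our group exhibits a third behavior.

\begin{theorem} \label{thm3} Let $G$ be the group constructed for Theorem \ref{thm1}. The weakly mixing actions form a nonempty closed subset of $\mathrm{A}(G,X,\mu)$, and they are all strongly ergodic. On the other hand, $G$ has an ergodic action which is not strongly ergodic, and the ergodic actions do not form a closed set. \end{theorem}

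Several ingredients of the proofs are familiar from other settings. Groups generated by a direct sum of finite permutation groups and a diagonally embedded group go back to B.~H.~Neumann \cite{Ne}. The passage from bounded generation to a spectral estimate is as in Shalom \cite{Sh}. The analysis of a representation through the vectors fixed by open subgroups follows the approach used for oligomorphic groups in \cite{Ts}.

\section{Construction of the group.}

Let $\Lambda = \mathrm{SL}_3(\mathbb{Z})$. This group has property $\mathrm{(T)}$ (see \cite[Chapter 1]{BHV}), so we may fix a Kazhdan pair $(F,\kappa)$ for $\Lambda$ with $F$ finite. For $n \geq 1$ let $\Lambda_n = \mathrm{SL}_3(\mathbb{Z}/2^n\mathbb{Z})$ and let $q_n: \Lambda \to \Lambda_n$ be the reduction map. For any finite $E \subseteq \Lambda$, the map $q_n$ is injective on $E$ once $n$ is sufficiently large. Any other infinite residually finite group with property $\mathrm{(T)}$ would serve equally well.

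\subsection{The permutation group.}

Let $C_n = \{0,1\}^{\Lambda_n}$, let $C'_n$ be a disjoint set of the same size and put
\[ X_n = C_n \sqcup C'_n, \qquad K_n = \Sym(X_n). \]
Let $\Lambda$ act on $C_n$ by $(\gamma \omega)(x) = \omega(q_n(\gamma)^{-1} x)$ and trivially on $C'_n$. For $\lambda \in \Lambda$ define
\[ D_n(\lambda) = \{ \omega \in C_n : \omega(q_n(\lambda)) = 1 \}. \]
Then $|D_n(\lambda)| = |C_n|/2$ and $\gamma D_n(\lambda) = D_n(\gamma \lambda)$. If $\lambda \neq \lambda'$ then $D_n(\lambda) \neq D_n(\lambda')$ for all large $n$. In particular the actions on the sets $X_n$ identify $\Lambda$ with a subgroup of $\prod_n K_n$.\\
\\
Let $K = \bigoplus_n K_n$ be the subgroup of $\prod_n K_n$ consisting of the sequences with finitely many nontrivial terms. We regard each $K_n$ as a subgroup of $K$. Let
\[ N = \left\{ g \in \prod_n K_n : \mbox{for each } \lambda \in \Lambda, \ g_n D_n(\lambda) = D_n(\lambda) \mbox{ for all but finitely many } n \right\}. \]
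The exceptional set of $n$ is allowed to depend on $\lambda$. The group $N$ contains $K$, is normalized by $\Lambda$ and meets $\Lambda$ trivially. We define
\[ G = N \Lambda. \]
Each $K_n$ is a normal subgroup of $G$.\\
\\
Let $\Omega$ be the set of sequences $A = (A_n)_{n \geq 1}$ such that $A_n \subseteq X_n$ and $|A_n| = |C_n|/2$ for every $n$, and such that for some $\lambda \in \Lambda$ we have $A_n = D_n(\lambda)$ for all but finitely many $n$. This is a countably infinite set. The group $G$ acts on it by $gA = (g_n A_n)_{n \geq 1}$, and the subgroup $K\Lambda$ is already transitive. The action is faithful, since a permutation of $X_n$ which preserves every subset of size $|C_n|/2$ is trivial. We give $G$ the topology of pointwise convergence on the discrete set $\Omega$.

\subsection{The topology.}

For a nonempty finite set $E \subseteq \Lambda$ and $m \geq 0$, let
\begin{align*} H_n(E) &= \{ k \in K_n : k D_n(\lambda) = D_n(\lambda) \mbox{ for all } \lambda \in E \}, \\
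V(E,m) &= \{ g \in G : g_n = 1 \mbox{ for } n \leq m \mbox{ and } g_n \in H_n(E) \mbox{ for } n > m \}. \end{align*}
Then $V(E,m) \subseteq N$, and $H_n(E) \subseteq V(E,m)$ whenever $n > m$. Let $\Omega(E,m)$ be the set of $A \in \Omega$ such that for some $\lambda \in E$ we have $A_n = D_n(\lambda)$ for all $n > m$. These finite sets form a directed family with union $\Omega$, and $V(E,m)$ is the pointwise stabilizer of $\Omega(E,m)$. Hence the groups $V(E,m)$ form a neighborhood basis at the identity of $G$. In particular, the coordinate homomorphisms $G \to K_n$ are continuous.

\begin{lemma} \label{lem1} $G$ is closed in $\Omega^\Omega$. Consequently $G$ is a closed subgroup of $\Sym(\Omega)$ and has a compatible complete left-invariant metric. \end{lemma}

\begin{proof} Suppose that a sequence $g^{(j)} \in G$ converges pointwise to a map $f: \Omega \to \Omega$. For each $E$ and $m$ the coset $g^{(j)} V(E,m)$ is eventually constant. It follows that for each $n$ the coordinate $g^{(j)}_n$ is eventually equal to some $g_n \in K_n$, and that there is $\gamma \in \Lambda$ with $g^{(j)} \in \gamma N$ for all large $j$. Let $g = (g_n)_{n \geq 1}$. Then $f(A) = (g_n A_n)_{n \geq 1}$ for every $A \in \Omega$.\\
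\\
Fix $\lambda \in \Lambda$ and let $A = (D_n(\lambda))_{n \geq 1}$. Choose $j$ so that $f(A) = g^{(j)} A$ and $g^{(j)} \in \gamma N$. Then $g_n D_n(\lambda) = D_n(\gamma \lambda)$ for all but finitely many $n$. Since $\lambda$ was arbitrary, $\gamma^{-1} g \in N$ and so $g \in G$.\\
\\
Finally, enumerate $\Omega$ as $(A^{(i)})_{i \geq 1}$ and let $d(g,h) = \sum \{ 2^{-i} : g A^{(i)} \neq h A^{(i)} \}$. This is a complete metric on $\Omega^\Omega$ whose restriction to $G$ is compatible and left-invariant. \end{proof}

\begin{lemma} \label{lem2} $K\Lambda$ is dense in $G$. \end{lemma}

\begin{proof} It suffices to show that $K$ is dense in $N$. Let $g \in N$, $E$ and $m$ be given. Choose $r \geq m$ so that $g_n \in H_n(E)$ for all $n > r$. Let $k \in K$ agree with $g$ in the first $r$ coordinates and be trivial in the others. Then $k^{-1} g \in V(E,m)$. \end{proof}

\section{Failure of property $\mathrm{(T)}$.}

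\begin{proposition} \label{prop1} For every compact set $Q \subseteq G$ we have
\[ \lim_{n \to \infty} \ \sup_{g \in Q} \frac{|g_n C_n \triangle C_n|}{|X_n|} = 0. \] \end{proposition}

\begin{proof} Fix a nonempty finite $E \subseteq \Lambda$. By compactness and Lemma \ref{lem2} there are $t_1,\ldots,t_l \in K \Lambda$ with $Q \subseteq \bigcup_{i=1}^l t_i V(E,0)$. Take $n$ so large that $q_n$ is injective on $E$ and each $t_i$ acts on $X_n$ as an element of $\Lambda$. Then each $t_i$ preserves $C_n$.\\
\\
Let $U = \bigcup_{\lambda \in E} D_n(\lambda)$. Then $U \subseteq C_n$ and $|C_n \setminus U| = 2^{-|E|} |C_n|$. Every $v \in V(E,0)$ preserves $U$, so for $g = t_i v$ we have
\[ |g_n C_n \triangle C_n| = |v_n C_n \triangle C_n| \leq 2 |C_n \setminus U| = 2^{-|E|} |X_n|. \]
Since $E$ can be arbitrarily large, the proposition follows. \end{proof}

\begin{corollary} \label{cor1} $G$ does not have property $\mathrm{(T)}$. \end{corollary}

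\begin{proof} Give $X_n$ the uniform probability measure, and let $\pi_n$ be the permutation representation of $G$ on the functions of mean zero in $L^2(X_n)$. It has no nonzero invariant vector because $K_n$ is transitive. The function $\xi_n = 1_{C_n} - 1_{C'_n}$ is a unit vector of mean zero, and
\[ \| \pi_n(g) \xi_n - \xi_n \|^2 = \frac{4 |g_n C_n \triangle C_n|}{|X_n|}. \]
By Proposition \ref{prop1}, no pair $(Q,\epsilon)$ with $Q$ compact is a Kazhdan pair. \end{proof}

\section{The structure of representations of $G$.}

We will use the following standard fact. If a group acts unitarily on a Hilbert space, then the projection of a vector $\xi$ onto the invariant vectors is the element of least norm in the closed convex hull of the orbit of $\xi$. It follows that in any representation of a non-Archimedean group, the vectors fixed by some open subgroup are dense.

\subsection{Estimates in a single coordinate.}

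In this subsection we fix disjoint sets $E,E' \subseteq \Lambda$, each of size $r \geq 1$, and an integer $n$ such that $q_n$ is injective on $E \cup E'$. Put
\[ M_r = 6 \cdot 16^r, \qquad \theta_r = \sqrt{1 - \frac{1}{4 M_r^2}}. \]
What matters is that these constants do not depend on $n$.

\begin{lemma} \label{lem3} Every element of $K_n$ is a product of at most $M_r$ elements of $H_n(E) \cup H_n(E')$. \end{lemma}

\begin{proof} Define the row of a point $x \in X_n$ to be $\{ \lambda \in E : x \in D_n(\lambda) \}$, and its column to be $\{ \lambda \in E' : x \in D_n(\lambda) \}$. Thus $H_n(E)$ consists of all permutations which preserve the row of each point, and $H_n(E')$ consists of all permutations which preserve the column of each point. For $I \subseteq E$ and $J \subseteq E'$ let $Z(I,J)$ be the set of points with row $I$ and column $J$. We call these $4^r$ sets cells. Since $q_n$ is injective on $E \cup E'$, every cell has size $s = 4^{-r}|C_n|$, except that $Z(\emptyset,\emptyset)$ has size $s + |C'_n|$.\\
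\\
Every permutation of a finite set is a product of two permutations of order at most two. Write such a permutation as a product of disjoint transpositions, and group the transpositions according to the pair of cells containing their endpoints. There are at most $16^r$ groups. So it is enough to write a product of disjoint transpositions
\[ \tau = (x_1 \ y_1) \cdots (x_l \ y_l), \qquad x_i \in Z(I,J), \quad y_i \in Z(I',J'), \]
as a product of at most three elements of $H_n(E) \cup H_n(E')$.\\
\\
If $I = I'$ then $\tau \in H_n(E)$, and if $J = J'$ then $\tau \in H_n(E')$. Otherwise the three cells $Z(I,J)$, $Z(I',J')$ and $Z(I,J')$ are distinct. At least one of the first two has size $s$, so $l \leq s$ and we can choose distinct points $z_1,\ldots,z_l \in Z(I,J')$. Let
\[ h = (x_1 \ z_1) \cdots (x_l \ z_l) \in H_n(E), \qquad h' = (z_1 \ y_1) \cdots (z_l \ y_l) \in H_n(E'). \]
Then $\tau = h h' h$. \end{proof}

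\begin{lemma} \label{lem4} Let $\pi$ be a representation of $K_n$, and let $e$, $p$ and $p'$ be the orthogonal projections onto the vectors fixed by $K_n$, $H_n(E)$ and $H_n(E')$ respectively. Then
\[ (pp')^*(pp') \leq e + \theta_r^2 (1-e). \] \end{lemma}

\begin{proof} Since $e \leq p$ and $e \leq p'$, the operator $pp'$ commutes with $e$ and is the identity on the range of $e$. So it suffices to show that $\| p \xi \| \leq \theta_r$ for every unit vector $\xi$ with $p' \xi = \xi$ and $e \xi = 0$.\\
\\
Let $\delta = \| \xi - p \xi \|$. Elements of $H_n(E')$ fix $\xi$, and elements of $H_n(E)$ move it by at most $2 \delta$. By Lemma \ref{lem3} we have $\| \pi(k) \xi - \xi \| \leq 2 M_r \delta$ for all $k \in K_n$. Averaging over $k$ gives $1 = \| e \xi - \xi \| \leq 2 M_r \delta$. Hence $\| p \xi \|^2 = 1 - \delta^2 \leq \theta_r^2$. \end{proof}

\subsection{A decomposition.}

Now let $\pi$ be a representation of $G$ on $\mathcal{H}$, and let $e_n$ be the projection onto the vectors fixed by $K_n$. Since $K_n$ is normal, $e_n$ commutes with $\pi(G)$, and so the $e_n$ commute with each other. Define
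\[ \mathcal{H}_m = \{ \xi \in \mathcal{H} : e_n \xi = \xi \mbox{ for all } n > m \}, \qquad \mathcal{H}_\infty = \left( \bigcup_{m=0}^\infty \mathcal{H}_m \right)^\perp. \]
These are closed $G$-invariant subspaces, and the $\mathcal{H}_m$ increase with $m$. Consider the joint spectral measure of the sequence $(e_n)_{n \geq 1}$ on $\{0,1\}^{\mathbb{N}}$. The subspace $\mathcal{H}_m$ corresponds to the set of sequences with no zero after the $m$th term. Therefore $\mathcal{H}_\infty$ corresponds to the set of sequences with infinitely many zeros.

\begin{proposition} \label{prop2} Suppose $\xi, \eta \in \mathcal{H}_\infty$ are fixed by $V(E,m)$. If $\gamma \in \Lambda$ satisfies $\gamma E \cap E = \emptyset$, then $\langle \pi(\gamma) \xi, \eta \rangle = 0$. \end{proposition}

\begin{proof} Write $\zeta = \pi(\gamma) \xi$ and $\theta = \theta_{|E|}$. Choose $m' \geq m$ so that $q_n$ is injective on $E \cup \gamma E$ for all $n > m'$. For such $n$ let $p_n$ and $p'_n$ be the projections onto the vectors fixed by $H_n(E)$ and $H_n(\gamma E)$. Since $H_n(E) \subseteq V(E,m)$ and $\gamma H_n(E) \gamma^{-1} = H_n(\gamma E)$, we have $p_n \eta = \eta$ and $p'_n \zeta = \zeta$.\\
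\\
The operators $e_n$, $p_n$ and $p'_n$ lie in the linear span of $\pi(K_n)$, so those with different indices commute. For $l > m'$ let $T_l = \prod_{n = m'+1}^l p_n p'_n$. Then
\begin{equation} \label{eq1} \langle \zeta, \eta \rangle = \langle T_l \zeta, \eta \rangle. \end{equation}
An inequality between self-adjoint operators is preserved under multiplication by a positive operator commuting with both sides. Applying Lemma \ref{lem4} to one factor at a time, we obtain
\[ T_l^* T_l \leq \prod_{n = m'+1}^l \left( e_n + \theta^2 (1 - e_n) \right). \]
Let $\nu$ be the scalar spectral measure of $\zeta$ on $\{0,1\}^{\mathbb{N}}$. Then
\[ \| T_l \zeta \|^2 \leq \int \theta^{2 |\{ n \, : \, m' < n \leq l, \ x_n = 0 \}|} \, d \nu(x). \]
Since $\zeta \in \mathcal{H}_\infty$, almost every $x$ has infinitely many zeros. As $\theta < 1$, dominated convergence shows that $T_l \zeta \to 0$ when $l \to \infty$. The proposition now follows from (\ref{eq1}). \end{proof}

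\begin{corollary} \label{cor2} $\mathcal{H}_\infty$ contains no nonzero $\Lambda$-invariant vector. \end{corollary}

\begin{proof} If $\xi \in \mathcal{H}_\infty$ is fixed by $V(E,m)$, then by Proposition \ref{prop2} the function $\gamma \mapsto \langle \pi(\gamma) \xi, \xi \rangle$ on $\Lambda$ is supported in the finite set $E E^{-1}$. As $E$ and $m$ vary these vectors are dense in $\mathcal{H}_\infty$. Therefore the corresponding function vanishes at infinity for every $\xi \in \mathcal{H}_\infty$. If $\xi$ is $\Lambda$-invariant the function has the constant value $\| \xi \|^2$, and since $\Lambda$ is infinite we get $\xi = 0$. \end{proof}

\begin{lemma} \label{lem5} For $m < \infty$, every $\Lambda$-invariant vector in $\mathcal{H}_m$ has a finite $G$-orbit. \end{lemma}

\begin{proof} Let $\xi$ be such a vector. It is fixed by $\Lambda$ and by $K_n$ for every $n > m$, so
\[ \pi(K \Lambda) \xi = \pi(K_1 \times \cdots \times K_m) \xi. \]
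This set is finite and hence closed. By Lemma \ref{lem2} and the continuity of $\pi$, it contains $\pi(G) \xi$. \end{proof}

We can now prove Theorem \ref{thm1}.

\begin{proof} \textbf{(of Theorem \ref{thm1})} Lemma \ref{lem1} shows that $G$ is a closed subgroup of $\Sym(\Omega)$ satisfying (1), and we have observed that it is transitive. Statement (2) is Corollary \ref{cor1}.\\
\\
For (3), recall that $(F,\kappa)$ is a Kazhdan pair for $\Lambda$. If $\pi$ has an $(F,\kappa)$-invariant unit vector, then it has a $\Lambda$-invariant vector $\xi \neq 0$. The projection of $\xi$ onto any closed $G$-invariant subspace is again $\Lambda$-invariant. By Corollary \ref{cor2} its projection onto $\mathcal{H}_\infty$ is zero, so its projection onto $\mathcal{H}_m$ is nonzero for some finite $m$. This vector has a finite orbit by Lemma \ref{lem5}. The orbit spans a nonzero finite-dimensional subrepresentation, so $\pi$ is not weakly mixing. \end{proof}

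\section{Groups with a two-sided invariant metric.}

Let $L$ be a non-Archimedean Polish group with a compatible two-sided invariant metric. Such a metric on a Polish group is automatically complete. Balls around the identity are invariant under conjugation, so the normal core of an open subgroup is open. Hence we can fix a neighborhood basis
\[ L = W_0 \supseteq W_1 \supseteq W_2 \supseteq \cdots \]
at the identity which consists of open normal subgroups. Each $L/W_n$ is a countable discrete group. For a finitely supported probability measure $\sigma$ on $L$ we write $\pi(\sigma) = \sum_g \sigma(g) \pi(g)$.

\begin{proposition} \label{prop3} If every $L/W_n$ has property $\mathrm{(T)}$, then so does $L$. \end{proposition}

\begin{proof} Let $c_n = (1 - 2^{-n})/4$. We construct finitely supported probability measures $\sigma_n$ on $L$ such that $\supp \sigma_{n+1} \subseteq (\supp \sigma_n) W_n$ and
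\begin{equation} \label{eq2} \| \pi(\sigma_n) \|^2 \leq c_n \end{equation}
for every representation $\pi$ of $L/W_n$ without nonzero invariant vectors. For $n = 0$ the only such representation is zero, and we let $\sigma_0$ be the point mass at the identity.\\
\\
Suppose $\sigma_n$ has been constructed. Let $\Sigma$ be the set of normalized positive definite functions $\phi$ on $L/W_{n+1}$ whose cyclic representation $(\pi_\phi, \xi_\phi)$ has no nonzero invariant vector. Since $L/W_{n+1}$ has property $\mathrm{(T)}$, its full $C^*$-algebra contains the Kazhdan projection, which acts in every representation as the projection onto the invariant vectors \cite{AW}. The elements of $\Sigma$ are the states which vanish on this projection. So $\Sigma$ is convex, and compact in the topology of pointwise convergence. If it is empty we take $\sigma_{n+1} = \sigma_n$.\\
\\
Otherwise, for $\phi \in \Sigma$ and a finitely supported probability measure $\tau$ on $W_n$ let
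\[ f_\tau(\phi) = \| \pi_\phi(\sigma_n * \tau) \xi_\phi \|^2. \]
This is a continuous affine function of $\phi$ and a convex function of $\tau$. Fix $\phi$ and let $P$ be the projection onto the $W_n$-invariant vectors of $\pi_\phi$. The range of $P$ is a representation of $L/W_n$ without nonzero invariant vectors, so $\| \pi_\phi(\sigma_n) P \xi_\phi \|^2 \leq c_n$. Since $P \xi_\phi$ lies in the closed convex hull of $\pi_\phi(W_n) \xi_\phi$, there is $\tau$ with $f_\tau(\phi) < c_{n+1}$.\\
\\
By compactness there are $\tau_1,\ldots,\tau_k$ such that $\min_i f_{\tau_i} < c_{n+1}$ everywhere on $\Sigma$. The compact convex set
\[ \left\{ \left( f_{\tau_i}(\phi) - c_{n+1} \right)_{i=1}^k : \phi \in \Sigma \right\} \subseteq \mathbb{R}^k \]
is therefore disjoint from $[0,\infty)^k$. Separating these sets by a hyperplane, we find $t_i \geq 0$ with $\sum_i t_i = 1$ and $\sum_i t_i f_{\tau_i} < c_{n+1}$ on $\Sigma$. Put $\tau = \sum_i t_i \tau_i$. By convexity $f_\tau < c_{n+1}$ on $\Sigma$, so $\sigma_{n+1} = \sigma_n * \tau$ has the required properties.\\
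\\
Let $Q$ be the closure of $\bigcup_n \supp \sigma_n$. For each $n$, the set $Q$ is contained in $\left( \bigcup_{j \leq n} \supp \sigma_j \right) W_n$. Thus $Q$ is totally bounded, and hence compact. We claim that $(Q,1/4)$ is a Kazhdan pair. Suppose toward a contradiction that $\pi$ has a $(Q,1/4)$-invariant unit vector $\xi$ and no nonzero invariant vector. Choose $n$ so that the projection $\xi'$ of $\xi$ onto the $W_n$-invariant vectors satisfies $\| \xi - \xi' \| < 1/4$. Then (\ref{eq2}) gives
\[ \frac{3}{4} < \| \pi(\sigma_n) \xi \| \leq \| \pi(\sigma_n) \xi' \| + \| \xi - \xi' \| < \frac{1}{2} + \frac{1}{4}, \]
which is impossible. \end{proof}

\begin{proof} \textbf{(of Theorem \ref{thm2})} By Proposition \ref{prop3}, some $L/W_n$ does not have property $\mathrm{(T)}$. The theorem of Bekka and Valette \cite{BV} provides a weakly mixing representation of this countable group with almost invariant vectors. Its composition with the quotient map is a weakly mixing representation of $L$. It has almost invariant vectors because compact subsets of $L$ have finite image in $L/W_n$. \end{proof}

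\section{The space of measure-preserving actions.}

We return to the group $G$ of Section 2. Let $(X,\mu)$ be a nonatomic standard probability space. By a measure-preserving action of $G$ we mean a continuous homomorphism $a: G \to \mathrm{Aut}(X,\mu)$, and we write $g^a$ for $a(g)$. The set $\mathrm{A}(G,X,\mu)$ of these actions carries the topology in which $a_i \to a$ if and only if
\[ \sup_{g \in Q} \mu( g^{a_i} B \triangle g^a B) \to 0 \]
for every compact $Q \subseteq G$ and measurable $B \subseteq X$. An action is weakly mixing if its Koopman representation on the space $L^2_0(X,\mu)$ of functions of mean zero is weakly mixing. It is strongly ergodic if $\mu(B_n)(1 - \mu(B_n)) \to 0$ for every sequence of sets $B_n$ such that $\mu(g^a B_n \triangle B_n) \to 0$ uniformly on compact subsets of $G$. We use the standard fact, valid for any acting group, that $a$ is weakly mixing if and only if $a \times a$ is ergodic, in which case $a \times a$ is weakly mixing as well.

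\begin{proof} \textbf{(of Theorem \ref{thm3})} We claim that $a$ is weakly mixing if and only if
\begin{equation} \label{eq3} \max_{g \in F} \| f \circ (g^{a \times a})^{-1} - f \|_2 \geq \kappa \| f \|_2 \qquad \mbox{for all } f \in L^2_0(X^2,\mu^2). \end{equation}
Indeed, if $a$ is weakly mixing then so is $a \times a$, and (\ref{eq3}) follows from Theorem \ref{thm1}. Conversely, (\ref{eq3}) implies that $a \times a$ is ergodic. For fixed $f$ the left side of (\ref{eq3}) depends continuously on $a$, so the weakly mixing actions form a closed set. Taking $f(x,y) = 1_B(x) - \mu(B)$ gives
\[ \max_{g \in F} \mu(g^a B \triangle B) \geq \kappa^2 \mu(B) (1 - \mu(B)), \]
so they are strongly ergodic. The shift action on $\{0,1\}^\Omega$ with the uniform product measure is weakly mixing, since $G$ has no finite orbit on $\Omega$. Thus the set is nonempty.\\
\\
Now let $Y = \prod_n X_n$, let $\nu$ be the product of the uniform measures and let $b$ be the coordinatewise action of $G$ on $(Y,\nu)$. The subgroup $K$ acts ergodically by the zero-one law, so $b$ is ergodic. The sets $B_n = \{ y \in Y : y_n \in C_n \}$ have measure $1/2$, and by Proposition \ref{prop1} we have $\nu(g^b B_n \triangle B_n) \to 0$ uniformly on compact sets. So $b$ is not strongly ergodic.\\
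\\
Finally, let $c$ be the product of $b$ with the trivial action on $\{0,1\}$, where the two points have equal measure. This action is not ergodic. Choose a measure space isomorphism $S_n: Y \to Y \times \{0,1\}$ which preserves the first $n-1$ coordinates in $Y$ and takes $B_n$ to $Y \times \{1\}$. This is possible because $B_n$ is independent of those coordinates and both spaces are nonatomic. The action $b_n = S_n b S_n^{-1}$ is ergodic. If $B \subseteq Y$ depends only on the first $n-1$ coordinates then so does $g^b B$, and for $i \in \{0,1\}$ the sets $g^{b_n}(B \times \{i\})$ and $g^c(B \times \{i\})$ differ by a set of measure at most $\nu(g^b B_n \triangle B_n)$. Finite unions of such cylinder sets are dense in the measure algebra, so $b_n \to c$. After identifying $Y \times \{0,1\}$ with $X$, this shows that the ergodic actions do not form a closed set. \end{proof}

The proof of Theorem \ref{thm1} uses the discrete quotient $\Lambda = G/N$, which is not amenable. We do not know whether this feature can be avoided.

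\begin{question} Does every amenable non-Archimedean Polish group without property $\mathrm{(T)}$ have a weakly mixing representation with almost invariant vectors? \end{question}

\end{document}
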